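\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\Tr{{\rm Tr}}
\def\Si{{\rm Si}}
\def\rep{\vartheta}
\def\bS{{\bf S}}

\begin{document}

\title{Weil positivity and Sonin's trace: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Connes and Consani that the archimedean
Weil functional dominates the trace of the scaling action on Sonin's space.
The proof tests one positive operator on one power function. It uses neither
prolate functions nor Toeplitz matrices, and no eigenvalue is computed. Apart
from a few constants in closed form, its numerical input is a table of $21$
values of an explicit function.
\end{abstract}

\maketitle

\section*{Introduction}

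A.~Weil \cite{Weil} expressed the Riemann Hypothesis as the positivity of a
functional on the convolution algebra of $\R_+^*$. Write
$d^*\lambda=d\lambda/\lambda$, $g^*(\lambda)=\overline{g(\lambda^{-1})}$ and
$\widehat g(t)=\int g(\lambda)\lambda^{-it}d^*\lambda$. When
$g\in C_c^\infty(\R_+^*)$ is supported in $[2^{-1/2},2^{1/2}]$ and
$\widehat g(\frac i2)=0$, the primes and the poles do not contribute to the
value of this functional at $g*g^*$. What remains is the archimedean term
\[
W_\infty(g*g^*)=\frac1{2\pi}\int_\R |\widehat g(t)|^2\,2\theta'(t)\,dt,
\qquad
\theta(t)=\Im\log\Gamma\Big(\frac14+\frac{it}2\Big)-\frac t2\log\pi .
\]
Its positivity for these $g$ is due to H.~Yoshida \cite{Yoshida}. A.~Connes
and C.~Consani \cite{CC} found a lower bound which is the trace of a positive
operator.

To state their result, identify $L^2(\R)_{\rm ev}$ with $L^2((0,\infty),dx)$,
the inner product being linear in the second variable. The Fourier transform
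and the scaling action are
\[
\F\eta(y)=2\int_0^\infty\eta(x)\cos(2\pi xy)\,dx,\qquad
\rep(\lambda)\eta(x)=\lambda^{-1/2}\eta(x/\lambda),
\]
and $\rep(g)=\int g(\lambda)\rep(\lambda)d^*\lambda$. Let $P$ be the
multiplication by $1_{[1,\infty)}$ and $\widehat P=\F P\F$. Sonin's space is
the intersection of the ranges of $P$ and $\widehat P$, and $\bS$ denotes the
orthogonal projection onto it.

\begin{mainthm}\label{main}
Let $g\in C_c^\infty(\R_+^*)$ be supported in $[2^{-1/2},2^{1/2}]$ and satisfy
$\widehat g(\frac i2)=0$ or $\widehat g(-\frac i2)=0$. Then
\begin{equation}\label{mainineq}
W_\infty(g*g^*)\geq \Tr(\rep(g)\,\bS\,\rep(g)^*)-36\,|\widehat g(0)|^2 .
\end{equation}
In particular, if also $\widehat g(0)=0$, then
$W_\infty(g*g^*)\geq \Tr(\rep(g)\,\bS\,\rep(g)^*)$.
\end{mainthm}

The last assertion is Theorem~1 of \cite{CC}, with the same interval and the
same vanishing conditions; it is also Theorem~7.1 of the survey \cite{Csurvey}.
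Inequality \eqref{mainineq} is the refinement given in \cite[Theorem~6.11]{CC},
but with a larger constant. The computations of \cite{CC} place the best
constant between $13$ and $17$, and we do not recover that numerical estimate.

The original proof expands the difference of the two sides in prolate
spheroidal functions. It then uses Toeplitz matrices to find an approximation
with $1732$ frequencies, whose spectrum is controlled through a matrix of order
about $20\,000$. The recent work \cite{ACL} on conditional positivity for
longer intervals also relies on prolate functions. We know of no other proof of
the inequality.

Our argument starts, as in \cite{CC}, from the positive operator
\[
B:=P\widehat PP-\bS=P(\widehat P-\bS)P .
\]
Section~\ref{sectrace} gives the identity
\begin{equation}\label{basic}
\Tr(\rep(g)\,\bS\,\rep(g)^*)=W_\infty(g*g^*)+D(g)-\Tr(\rep(g)B\rep(g)^*),
\end{equation}
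where $D$ is a quadratic form with an explicit kernel. The new point is that
$B$ need not be diagonalized. In Section~\ref{secvector} we bound
$\langle\chi\mid B\chi\rangle$ from below for a single power function $\chi$
on $[1,\infty)$. This function is an eigenvector of the compressed scaling
semigroup, so in Section~\ref{secsupport} the last trace in \eqref{basic} is
bounded below in terms of one value of the Mellin transform of $g$. In
Section~\ref{secproof} this gain absorbs the oscillating part of the kernel of
$D$, and the Cauchy--Schwarz inequality handles the rest.

Several ingredients come from earlier work. Proposition~\ref{trace},
Proposition~\ref{support}\,$(i)$ and the idea of approximating a kernel by
exponentials are due to Connes and Consani \cite[\S\S2, 3, 6]{CC}. We reprove
what we need, using for Proposition~\ref{trace} the conductor operator
$\log|x|+\log|y|$ of J.-F.~Burnol \cite{Burnol}. The substitution
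$y=\sqrt{x^2-1}$ in Section~\ref{secvector} is borrowed from the theory of
Sonin spaces for the Hankel transform of order zero \cite{dB,Burnol2}. The
eigenvector property of $\chi$ is the familiar one of the reproducing kernels
of a Hardy space. Besides classical Fourier analysis and formulas for the Gamma
function, we quote only the local functional equation \eqref{local} and the
Paley--Wiener theorem.

\section{The trace formula and its remainder}\label{sectrace}

For $g\in C_c^\infty(\R_+^*)$ put $h(x)=x^{-1/2}\overline{g(1/x)}$ and
$h_a=\rep(a)h$. A change of variables gives
$(\rep(g)\eta)(a)=a^{-1/2}\langle h_a\mid\eta\rangle$. Let $A$ be a bounded
positive operator. Taking $\eta=A^{1/2}\eta_j$, with $(\eta_j)$ an orthonormal
basis, and summing the squared norms, one gets
\begin{equation}\label{wavelet}
\Tr(\rep(g)A\rep(g)^*)=\int_0^\infty\langle h_a\mid Ah_a\rangle\,d^*a .
\end{equation}
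With $\Si(z)=\int_0^z t^{-1}\sin t\,dt$, define
\begin{equation}\label{phi}
\phi(\rho)=4\int_0^1\cos(2\pi\rho t)\cos(2\pi t)\log\frac1t\,dt
=\sum_\pm\frac{\Si(2\pi(\rho\pm1))}{\pi(\rho\pm1)} ,
\end{equation}
and let $\delta(\rho)=\delta(\rho^{-1})=\rho^{1/2}\phi(\rho)$ for $\rho\geq1$.

\begin{prop}\label{trace}
For every $g\in C_c^\infty(\R_+^*)$ one has
\[
\Tr(\rep(g)P\widehat PP\rep(g)^*)=W_\infty(g*g^*)+D(g),
\]
where
$D(g):=\iint\delta(\lambda/\mu)\,\overline{g(\lambda)}g(\mu)\,d^*\lambda\,d^*\mu$.
In particular the traces in \eqref{basic} are finite, and \eqref{basic} holds.
\end{prop}

\begin{proof}
We use \eqref{wavelet} and split $\langle h_a\mid P\widehat PPh_a\rangle$ as
\[
\Big(\|Ph_a\|^2-\|(1-\widehat P)h_a\|^2\Big)
+\Big(\|(1-\widehat P)h_a\|^2-\|(1-\widehat P)Ph_a\|^2\Big).
\]
The first bracket is $\int_{1/a}^\infty|h|^2-\int_0^a|\F h|^2$. Since
$\|h\|=\|\F h\|$, its integral over $0<a<R$ is, for large $R$,
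\[
\int_0^\infty|h(x)|^2\log x\,dx+\int_0^\infty|\F h(y)|^2\log\min(y,R)\,dy .
\]
Let $R\to\infty$ and apply Parseval's formula for the Mellin transform
$M\eta(t)=\int_0^\infty\eta(x)x^{-1/2+it}dx$, which turns multiplication by
$\log x$ into $-i\partial_t$. The local functional equation \cite{Tate},
valid for even Schwartz functions, reads
\begin{equation}\label{local}
M\F h(t)=e^{2i\theta(t)}Mh(-t).
\end{equation}
The terms containing the derivative of $Mh$ therefore cancel. As
$Mh(-t)=\overline{\widehat g(t)}$, the term containing $\theta'$ is
$W_\infty(g*g^*)$.

Writing $m=\min(x,x')$, the second bracket is
\[
\int_0^a\iint_{m<1/a}4\cos(2\pi xy)\cos(2\pi x'y)\,
\overline{h(x)}h(x')\,dx\,dx'\,dy .
\]
Its integral against $d^*a$ converges absolutely. Integrating first over
$y<a<1/m$, then in $t=my$, we find that the coefficient of
$\overline{h(x)}h(x')$ is
\[
4\int_0^{1/m}\cos(2\pi xy)\cos(2\pi x'y)\log\frac1{my}\,dy
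=\frac{\delta(x/x')}{\sqrt{xx'}} .
\]
The second bracket thus contributes $D(g)$.
\end{proof}

\section{A vector nearly orthogonal to Sonin's space}\label{secvector}

From now on we fix
\[
q=3+9i,\qquad p=q-\tfrac12,\qquad
\chi(x)=\sqrt5\,x^{-q}\,1_{[1,\infty)}(x).
\]
Thus $\chi$ is a unit vector and $P\chi=\chi$. The exponent is chosen so that
$\chi$ oscillates fast enough to have a sizable component in the range of
$\widehat P$, while remaining close to the orthogonal complement of Sonin's
space.

\begin{lem}\label{vector}
$(i)$~$\|\widehat P\chi\|^2>0.414$.\newline
$(ii)$~$\|\bS\chi\|^2<0.035$.\newline
Consequently
$\langle\chi\mid B\chi\rangle=\|\widehat P\chi\|^2-\|\bS\chi\|^2>0.379$.
\end{lem}

\begin{proof}
$(i)$~The bounded function
$u(y)=5^{-1/2}\F\chi(y)=2y^{q-1}\int_y^\infty t^{-q}\cos(2\pi t)dt$ satisfies
\[
(q-1)u(y)-yu'(y)=2\cos(2\pi y).
\]
Multiply by $Z(y)=(y-1)e^{-z(y-1)}$, where $z=2+6i$, and integrate by parts on
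$[1,\infty)$. There is no boundary term, so
\[
\int_1^\infty u\,(qZ+yZ')\,dy=2\int_0^\infty te^{-zt}\cos(2\pi t)\,dt
=\frac{2(z^2-4\pi^2)}{(z^2+4\pi^2)^2}.
\]
At $y=1+t$ one has $qZ+yZ'=\big(1+(2+3i)t-(2+6i)t^2\big)e^{-zt}$, whence
\[
\int_1^\infty|qZ+yZ'|^2dy
=\int_0^\infty(1+4t+9t^2-44t^3+40t^4)e^{-4t}dt=\frac{11}{16}.
\]
Since $z^2=-32+24i$, the Cauchy--Schwarz inequality gives
\[
\|\widehat P\chi\|^2=5\int_1^\infty|u|^2dy\geq
\frac{320}{11}\cdot\frac{(4\pi^2+32)^2+576}{\big((4\pi^2-32)^2+576\big)^2}
=0.4141\ldots
\]

$(ii)$~Regard $\psi(y)=(1+y^2)^{-q/2}$ as a radial function on $\R^2$, and let
$\widehat\psi(k)$ be its Fourier transform on $\R^2$, for the character
$e^{-2\pi i{\bf k}\cdot{\bf y}}$. The part of $\psi$ with frequencies in the
unit disc is
\[
\psi_0(y)=2\pi\int_0^1\widehat\psi(k)J_0(2\pi ky)\,k\,dk .
\]
The Bessel function $J_0$ is even and entire, with $|J_0(s)|\leq e^{|s|}$.
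Hence $\Phi(x):=\psi_0(\sqrt{x^2-1})$ is an even entire function which is
$O(e^{2\pi|x|})$. It is square integrable on $\R$, because $y=\sqrt{x^2-1}$
gives $dx\leq x\,dx=y\,dy$ for $x\geq1$. By the Paley--Wiener theorem
\cite[Theorem~19.3]{Rudin}, the Fourier transform of such a function is
supported in $[-1,1]$. So $\bS P\Phi=\bS\Phi=0$. As $x^{-q}=\psi(y)$,
Plancherel's formula on $\R^2$ yields
\begin{equation}\label{plane}
\|\bS\chi\|^2\leq5\int_1^\infty|x^{-q}-\Phi(x)|^2dx
\leq5\int_0^\infty|\psi-\psi_0|^2y\,dy
=5\int_1^\infty|\widehat\psi(k)|^2k\,dk .
\end{equation}
From $\Gamma(q/2)\psi(y)=\int_0^\infty\tau^{q/2-1}e^{-\tau(1+y^2)}d\tau$ we get
\[
\Gamma(q/2)\,\widehat\psi(k)
=\pi\int_0^\infty\tau^{q/2-2}e^{-\tau-\pi^2k^2/\tau}d\tau .
\]
For $k>0$, move the path to the ray $\arg\tau=\pi/4$ and take absolute values.
With $b=2\sqrt2\,\pi$ this gives
\[
|\Gamma(q/2)\,\widehat\psi(k)|\leq
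\pi e^{-9\pi/8}\int_0^\infty\tau^{-1/2}e^{-(\tau+\pi^2k^2/\tau)/\sqrt2}d\tau
=2^{1/4}\pi^{3/2}e^{-9\pi/8-bk/2}.
\]
Finally $|\Gamma(q/2)|^2=41\pi/(2\cosh\frac{9\pi}2)$ and
$\int_1^\infty ke^{-bk}dk=(b+1)e^{-b}/b^2$, so \eqref{plane} becomes
\[
\|\bS\chi\|^2\leq\frac{5\sqrt2\,(b+1)}{164}\,
\cosh\Big(\frac{9\pi}2\Big)\,e^{-9\pi/4-b}=0.0346\ldots\qedhere
\]
\end{proof}

\section{The support and vanishing conditions}\label{secsupport}

Let $I=[-\frac12\log2,\frac12\log2]$. In this section $g$ is real valued, is
supported in $[2^{-1/2},2^{1/2}]$ and satisfies $\widehat g(\frac i2)=0$. The
last condition ensures that the real function
$\xi(v)=e^{-v/2}\int_{-\infty}^vg(e^s)e^{s/2}ds$ is supported in $I$. Setting
$X(s)=\int\xi(v)e^{-sv}dv$, one has
\begin{equation}\label{gxi}
g(e^v)=\xi'(v)+\tfrac12\xi(v),\qquad
\int g(\lambda)\lambda^{-s}d^*\lambda=(s+\tfrac12)X(s).
\end{equation}
In particular $X(0)=2\widehat g(0)$. For $\rho\geq1$ we put
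\begin{equation}\label{kappa}
\kappa(\rho)=\big(\tfrac14-(\rho\partial_\rho)^2\big)\big(\rho^{1/2}\phi(\rho)\big)
=-\rho^{5/2}\phi''(\rho)-2\rho^{3/2}\phi'(\rho).
\end{equation}

\begin{prop}\label{support}
$(i)$~$\displaystyle D(g)=-2\|\xi\|^2
+\iint_{I\times I}\kappa(e^{|v-v'|})\,\xi(v)\xi(v')\,dv\,dv'$.\newline
$(ii)$~$\Tr(\rep(g)B\rep(g)^*)\geq9.5\,|X(p)X(-p)|$.
\end{prop}

\begin{proof}
$(i)$~By \eqref{gxi} and integration by parts, $D(g)$ is the quadratic form in
$\xi$ of the convolution with the distribution
$(\frac14-\partial_v^2)\delta(e^{v})$. From \eqref{phi} one reads
$\phi(1)=2+\Si(4\pi)/(2\pi)$ and $\phi'(1)=-\Si(4\pi)/(4\pi)$, so
$\delta'(1^+)=1$. The derivative of the even function $\delta(e^v)$ thus jumps
by $2$ at the origin. The distribution is therefore $\kappa(e^{|v|})$ minus
twice the Dirac mass.

$(ii)$~Let $G=\rep(\sqrt2)\rep(g)$ and $A=GBG^*$. The operator $A$ is positive,
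commutes with complex conjugation, and has the trace we wish to estimate. For
$\mu\geq1$ one has $P\rep(\mu)^*\chi=\mu^{-p}\chi$. Since $\sqrt2\lambda\geq1$
on the support of $g$, \eqref{gxi} gives
\[
PG^*\chi=2^{-p/2}\,q\,X(p)\,\chi .
\]
Using $B=PBP$, $|q|^2=90$ and Lemma~\ref{vector}, we obtain
\[
\langle\bar\chi\mid A\bar\chi\rangle=\langle\chi\mid A\chi\rangle
\geq0.379\cdot90\cdot2^{-5/2}\,|X(p)|^2 .
\]
The sum of the rank one projections on $\chi$ and $\bar\chi$ has norm
$1+|\langle\bar\chi\mid\chi\rangle|=1+5/|5+18i|<1.268$. Hence
\[
\Tr(\rep(g)B\rep(g)^*)=\Tr A\geq
\frac{2\cdot0.379\cdot90}{1.268\cdot2^{5/2}}\,|X(p)|^2\geq9.5\,|X(p)|^2 .
\]
Now replace $\xi(v)$ by $\xi(-v)$ and redefine $g$ by \eqref{gxi}. As $\xi$ is
real, this does not change $|\widehat g|$ on $\R$. It therefore preserves
$\rep(g)^*\rep(g)$, and with it the trace, while $X(p)$ becomes $X(-p)$. The
geometric mean of the two bounds is the assertion.
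\end{proof}

\section{Approximation of the kernel and proof of Theorem \ref{main}}
\label{secproof}

Let $\alpha=-1.3-9.4\,i$, so that $|\alpha|<9.5$, and define $r$ on $[1,2]$ by
\begin{equation}\label{split}
\kappa(\rho)=9+\Re\big(\alpha\cosh(p\log\rho)\big)+r(\rho).
\end{equation}
For a function $f$ on $[1,2]$, the Hilbert--Schmidt norm $\|f\|_w$ of the
kernel $f(e^{|v-v'|})$ on $I\times I$ is given by
\[
\|f\|_w^2=\int_1^2|f(\rho)|^2w(\rho)\,d\rho,\qquad
w(\rho)=\frac2\rho\log\frac2\rho .
\]

\begin{lem}\label{small}
One has $\|r\|_w<2$.
\end{lem}

\begin{proof}
Let $\rho_j=1+j/20$ for $0\leq j\leq20$. Appendix~\ref{apptable} lists numbers
$r_j$ with $|r(\rho_j)-r_j|\leq0.01$. Let $\ell=\sum r_j\Lambda_j$, where
$\Lambda_j$ is the piecewise linear function on $[1,2]$ with
$\Lambda_j(\rho_k)=1$ for $k=j$ and $0$ otherwise. By convexity
$\ell^2\leq\sum r_j^2\Lambda_j$. With the bounds $w_j\geq\int\Lambda_jw$ of the
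same table,
\[
\|\ell\|_w^2\leq\sum w_jr_j^2<2.07<1.44^2 .
\]

It remains to bound the interpolation error. By \eqref{kappa},
\[
-\kappa''=\rho^{5/2}\phi^{(4)}+7\rho^{3/2}\phi'''
+\tfrac{39}4\rho^{1/2}\phi''+\tfrac32\rho^{-1/2}\phi',
\]
and the integral in \eqref{phi} gives $|\phi^{(k)}|\leq4(2\pi)^k/(k+1)^2$.
Thus
\[
|\kappa''|\leq250\rho^{5/2}+435\rho^{3/2}+172\rho^{1/2}+10\rho^{-1/2}.
\]
The second derivative of $\frac\alpha2(\rho^p+\rho^{-p})$ has modulus at most
\[
\tfrac12|\alpha p|\big(|p-1|\rho^{1/2}+|p+1|\rho^{-9/2}\big)
\leq405\rho^{1/2}+429\rho^{-9/2}.
\]
The sum of these two bounds is convex on $[1,2]$. It is less than $1750$ at
$\rho=1$ and less than $3500$ at $\rho=2$, so $|r''(\rho)|\leq1750\rho$.
Linear interpolation with step $1/20$ then gives
\[
|r(\rho)-\ell(\rho)|\leq0.01+\frac{1750\,(\rho+0.05)}{8\cdot20^2}
\leq0.585\,\rho .
\]
Since $\int_1^2\rho^2w(\rho)d\rho=\frac32-\log2<0.81$, we get
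$\|r-\ell\|_w<0.53$ and $\|r\|_w<1.97$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\theta'$ is even and $\bS$ commutes with complex conjugation.
Each term of \eqref{mainineq} is therefore the sum of its values at $\Re g$ and
$\Im g$ (use \eqref{wavelet} for the trace). These two functions inherit the
hypotheses, so we may take $g$ real. Replacing $g$ by $g^*$ preserves
$|\widehat g|$ on $\R$, hence each term, and exchanges the two vanishing
conditions. So we may also assume $\widehat g(\frac i2)=0$.

Insert \eqref{split} in Proposition~\ref{support}\,$(i)$. One has
\[
\iint\cosh\big(p|v-v'|\big)\,\xi(v)\xi(v')\,dv\,dv'=X(p)X(-p).
\]
By Lemma~\ref{small} and the Cauchy--Schwarz inequality, the contribution of
$r$ is at most $2\|\xi\|^2$. Hence
\[
D(g)\leq9X(0)^2+|\alpha|\,|X(p)X(-p)|
\leq36\,|\widehat g(0)|^2+\Tr(\rep(g)B\rep(g)^*),
\]
the second inequality being Proposition~\ref{support}\,$(ii)$. In view of
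\eqref{basic}, this is \eqref{mainineq}.
\end{proof}

\appendix

\section{Numerical values}\label{apptable}

Differentiating \eqref{phi} gives, for $\rho>1$,
\[
\kappa(\rho)=-\frac{2\rho^{3/2}}{\pi}\sum_\pm\frac1{(\rho\pm1)^2}
\left(\pi\rho\cos2\pi\rho-
\frac{(\rho\mp2)\sin2\pi\rho\pm2\,\Si(2\pi(\rho\pm1))}{2(\rho\pm1)}\right),
\]
and $\kappa(1)=\frac{8\pi^2}9-\frac12+\frac{\Si(4\pi)}{4\pi}$. With
$v=\log\rho$, \eqref{split} reads
\[
r(\rho)=\kappa(\rho)-9+1.3\cosh(\tfrac52v)\cos(9v)
-9.4\sinh(\tfrac52v)\sin(9v).
\]
The weight $w$ is convex, so it lies below its piecewise linear interpolant.
For $0<j<20$ the integral $\int\Lambda_jw$ is thus at most
\[
\tfrac1{120}\big(w(\rho_{j-1})+4w(\rho_j)+w(\rho_{j+1})\big).
\]
For $j=0$ and $j=20$ it is at most $\frac1{120}(2w(\rho_0)+w(\rho_1))$ and
$\frac1{120}w(\rho_{19})$ respectively. The $w_j$ are these numbers rounded
upwards. The values of $\kappa$ and $r$ are rounded to two decimals.
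\[
\begin{array}{c|r|r|r||c|r|r|r}
\rho_j&\kappa(\rho_j)&r_j&10^3w_j&\rho_j&\kappa(\rho_j)&r_j&10^3w_j\\ \hline
1.00& 8.39& 0.69&33.34& 1.55&  2.19&  0.67&16.49\\
1.05&10.27& 1.97&61.53& 1.60& -1.58&  0.55&13.99\\
1.10&11.97& 2.13&54.49& 1.65& -5.37& -0.10&11.70\\
1.15&13.34& 1.57&48.24& 1.70& -8.94& -1.34& 9.59\\
1.20&14.24& 0.72&42.67& 1.75&-12.05& -3.21& 7.66\\
1.25&14.57&-0.07&37.69& 1.80&-14.49& -5.66& 5.88\\
1.30&14.22&-0.57&33.22& 1.85&-16.09& -8.59& 4.24\\
1.35&13.14&-0.68&29.18& 1.90&-16.73&-11.90& 2.72\\
1.40&11.32&-0.46&25.54& 1.95&-16.37&-15.44& 1.32\\
1.45& 8.82&-0.03&22.23& 2.00&-15.02&-19.08& 0.22\\
1.50& 5.72& 0.42&19.23&     &      &      &
\end{array}
\]
These entries give $\sum w_jr_j^2=2.065\ldots$, the value used in
Lemma~\ref{small}.

As a check, not needed in the proof, Simpson's rule on this grid gives
$\int_1^2\kappa w\,d\rho-2\log2\approx2.987$. This agrees with the value
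$2.98699$ found for the same quantity in \cite[Remark~3.9]{CC}.

\begin{thebibliography}{99}

\bibitem{ACL} R.~Andrews, A.~Connes, A.~La Gatta, \emph{The uncertainty
operator, the Weil ground state and the zeros of zeta: a numerical study and
conditional positivity of the Weil quadratic form}, arXiv:2611.13129.

\bibitem{dB} L.~de Branges, \emph{Self-reciprocal functions}, J. Math. Anal.
Appl. \textbf{9} (1964), 433--457.

\bibitem{Burnol} J.-F.~Burnol, \emph{The explicit formula and the conductor
operator}, arXiv:math/9902080.

\bibitem{Burnol2} J.-F.~Burnol, \emph{Scattering, determinants, hyperfunctions
in relation to $\Gamma(1-s)/\Gamma(s)$}, arXiv:math/0602425.

\bibitem{Csurvey} A.~Connes, \emph{The Riemann Hypothesis: past, present and a
letter through time}, arXiv:2602.04022.

\bibitem{CC} A.~Connes, C.~Consani, \emph{Weil positivity and trace formula,
the archimedean place}, Selecta Math. (N.S.) \textbf{27} (2021);
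arXiv:2006.13771.

\bibitem{Rudin} W.~Rudin, \emph{Real and complex analysis}, third edition,
McGraw-Hill, 1987.

\bibitem{Tate} J.~Tate, \emph{Fourier analysis in number fields and Hecke's
zeta-functions}, in Algebraic Number Theory (J.~W.~S.~Cassels and
A.~Fr\"ohlich, eds.), Academic Press, 1967.

\bibitem{Weil} A.~Weil, \emph{Sur les ``formules explicites'' de la th\'eorie
des nombres premiers}, Comm. S\'em. Math. Univ. Lund, Tome suppl\'ementaire
(1952), 252--265.

\bibitem{Yoshida} H.~Yoshida, \emph{On Hermitian forms attached to zeta
functions}, in Zeta functions in geometry (Tokyo, 1990), Adv. Stud. Pure Math.
\textbf{21}, Kinokuniya, 1992, 281--325.

\end{thebibliography}

\end{document}
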